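# Optimal Auction Revenue without Commitment through Sequential Bilateral Offers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller faces several buyers with independent private values. In each period she makes one price offer to a buyer of her choice, and she cannot commit to later offers. Patient sellers are known to be able to approach their commitment revenue against one buyer, but not against several buyers when they sell by repeated auctions. We show that bilateral offers restore the commitment revenue for any number of buyers. With no gap between cost and values, and under a condition on the lower tails, the set of equilibrium revenues converges to the whole interval from zero to Myerson's optimum. Buyers may be asymmetric and irregular, and supply may be any matroid. The proof uses a self-enforcing punishment: a seller who deviates must make a very low offer, and is rewarded if it is rejected. For symmetric buyers with a gap, we determine exactly when the optimum remains attainable.

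## 1. Introduction

> "*I'm gonna make him an offer he can't refuse.*"
> — Vito Corleone, *The Godfather*

Many sellers with several potential buyers do not hold an auction. The owner of a firm, a building or a patent approaches one party, moves to another if talks stall, and may later return to the first. She can rarely promise to stop trying.

Myerson (1981) identified the most such a seller could earn if she could promise. His optimal auction withholds the object when all values are low. But a seller who still holds the object would like to sell it, and buyers who foresee this will wait. Following Coase (1972), a large literature asks how much revenue survives.

Two results frame the question. With one buyer, and no gap between the seller's cost and the lowest value, Ausubel and Deneckere (1989a) show that every revenue up to the commitment level is a limit of equilibrium revenues. With several buyers, Liu, Mierendorff, Shi and Zhong (2019) reach the opposite conclusion for a seller who runs an auction in each period. Her commitment revenue is unattainable. Under their assumptions, with three or more buyers she can do no better than an immediate auction with no reserve price.

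This leaves the direct many-buyer version of the Ausubel–Deneckere game, in which the seller makes one offer at a time and may switch partners freely. To our knowledge, it was not known whether their theorem holds in that game. The obstacle is that their proof punishes the seller with a stationary equilibrium in which she earns almost nothing. With several buyers she can threaten to go elsewhere, and it is not clear that any equilibrium holds her revenue down.

Our main result is that *with any number of buyers, a patient seller who makes bilateral offers can earn arbitrarily close to the optimal auction revenue* (Theorem 1). The equilibria are in pure strategies. Buyers may have different distributions, virtual values need not be monotone, and the seller may have several units.

The key step is a punishment that supports itself. Suppose the seller makes an unexpected offer and it is rejected. She must then return to the *same* buyer with a very low price. Anticipating this, the buyer rejects every unexpected offer that would be worth making. The seller is willing to make the low offer for two reasons. If it is rejected, she moves to a slow sale in which she earns a fixed share of the expected value that remains. If she fails to make it, the punishment restarts.

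Section 2 gives the model and Section 3 illustrates the punishment with two uniform buyers. Section 4 establishes Theorem 1. Section 5 shows that, given an initial public lottery, equilibria approximate every incentive compatible auction that neither serves negative values nor leaves rent to a zero value (Theorem 2). It also finds the exact order of the lowest equilibrium revenue, and examines the roles of the gap and of the bilateral protocol. Section 6 discusses earlier work and Section 7 concludes. Proofs are in the appendices.

## 2. Model

A seller (she) with zero cost faces $n\ge1$ buyers (he), each of whom wants one unit. The sets of buyers she can serve form a matroid $\mathcal I$ that contains every singleton. The main examples are one object and $q$ identical units. If the set $B$ has been served, buyer $i\notin B$ is *eligible* when $B\cup\{i\}\in\mathcal I$. A buyer who becomes ineligible stays so.

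In each period $t=0,1,\dots$, the seller either passes or offers a price $p\ge0$ to one eligible buyer, who accepts or rejects. All moves are public. A sale to $i$ in period $t$ gives him $\delta^t(v_i-p)$ and gives the seller $\delta^tp$, where $\delta\in(0,1)$. A buyer who never buys gets zero.

Values are private and independent. The distribution $F_i$ of $v_i$ is continuous and strictly increasing on its support $[\underline v_i,\overline v_i]$. Except in Section 5.3, there is *no gap*:
$$\underline v_i\le0<\overline v_i\le1 .$$
Let $G_i(v):=F_i(v)-F_i(0)$. In the no-gap case we maintain one further condition.

**Assumption 1.** *There are $\lambda,a\in(0,1)$ such that $a\le G_i(\lambda v)/G_i(v)\le\frac12$ for all $i$ and all $v\in(0,\overline v_i]$.*

The assumption holds if each $G_i(v)/v^{\alpha_i}$ is bounded away from $0$ and $\infty$ for some $\alpha_i>0$, which is the condition of Ausubel and Deneckere (1989a). In particular, it holds for all densities bounded away from $0$ and $\infty$.

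*Equilibrium* means perfect Bayesian equilibrium. The seller and every type of every buyer are sequentially rational. Beliefs are common, independent across buyers, and concentrated on the prior supports. The belief about a buyer changes only after his own responses, and follows Bayes' rule whenever it applies.

## 3. Uniform Example

This section is an informal guide, and no proof relies on it. There is one object and there are two buyers with values uniform on $[0,1]$.

**The Commitment Benchmark:** The optimal auction has reserve price $1/2$ and revenue $5/12$. A patient seller with commitment can imitate it. She alternates between the buyers, screening out a thin slice of the highest remaining types with each offer. Type $y$ pays about $y/2+1/(8y)$, and she stops when she reaches type $1/2$.

**The Credibility Problem:** If both buyers have rejected, their values are uniform on $[0,1/2]$. A seller who could now hold an auction would collect $1/6$, so she would not wait. Our seller cannot hold an auction, but she can make an offer to buyer 1 and threaten to turn to buyer 2. To keep her waiting, we need a continuation in which that threat is worthless.

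**The Punishment:** Suppose the values are believed to be uniform on $[0,x_1]$ and $[0,x_2]$. We aim to hold the seller to the *floor* $\rho(x_1+x_2)/2$, where $\rho$ is a large multiple of $1-\delta$.

Let her deviate with a price $p$ to buyer 1, and let the types below $y$ reject. In the next period she must offer buyer 1 a price $r$ that is at most about the new floor, $\rho(y+x_2)/2$. If he rejects again, she screens both buyers slowly, which earns far more than the floor. We tune these two stages so that together they give her exactly the floor.

Type $y$ is indifferent, so $p=(1-\delta)y+\delta r\le\rho(y+x_2/2)$. The deviation therefore earns at most
$$\Big(1-\frac y{x_1}\Big)\rho\Big(y+\frac{x_2}2\Big)+\frac y{x_1}\,\rho\,\frac{y+x_2}2=\rho\Big(\frac{x_2}2+y-\frac{y^2}{2x_1}\Big)\le\rho\,\frac{x_1+x_2}2 .$$
The floor thus deters every deviation, including deviations from the punishment itself. Since $\rho\to0$ as $\delta\to1$, a very distant prospect of resuming sales is enough to make her stop at $1/2$.

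**What Is Missing:** The price $r$, the cutoff $y$ and the later reward all depend on one another. They must be found at every belief, including beliefs under which one buyer is far weaker than the other. The next section does this.

## 4. General Analysis

### 4.1. The Optimal Auction

An allocation rule assigns a lottery over $\mathcal I$ to each value profile. Its *reduced form* is $Q=(Q_i)_i$, where $Q_i(v)$ is the probability that type $v$ of buyer $i$ is served. Call a reduced form *admissible* if each $Q_i$ is nondecreasing and vanishes at negative values. Define
$$U_i(v):=\int_0^vQ_i(u)\,du,\qquad R(Q):=\sum_i\mathbb E\big[v_iQ_i(v_i)-U_i(v_i)\big].$$
These are the buyers' payoffs and the revenue in an incentive compatible mechanism with reduced form $Q$ that gives zero to type $0$.

Let $R^*$ be the supremum of $R(Q)$ over admissible $Q$. This is the optimal auction revenue. Indeed, in any incentive compatible and individually rational mechanism, negative types pay at most zero in expectation, and by the envelope formula a type $v\ge0$ pays at most $vQ_i(v)-\int_0^vQ_i$.

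### 4.2. An Upper Bound

In the dynamic game, let $\tau_i$ be the date at which $i$ buys, with $\tau_i=\infty$ if he never does. The *reduced form* of a strategy profile is $Q_i(v):=\mathbb E[\delta^{\tau_i}\mid v_i=v]$.

**Lemma 1.** *Fix a strategy of the seller and strategies of the buyers that are best responses for every type. The reduced form $Q$ is admissible, type $v$ of buyer $i$ gets $U_i(v)$, and the seller gets $R(Q)\le R^*$.*

The argument treats discounting as a probability of allocation, as in Ausubel and Deneckere (1989b) and Ali, Kartik and Kleiner (2023, Lemma 1).

### 4.3. Attaining the Optimal Revenue

**Theorem 1.** *For every $\eta>0$ there is $\underline\delta<1$ such that, for all $\delta>\underline\delta$ and all $R\in[0,R^*]$, some pure-strategy equilibrium has revenue within $\eta$ of $R$.*

With Lemma 1, this says that the set of equilibrium revenues converges to $[0,R^*]$. For three uniform buyers, bilateral offers approach $17/32$, whereas the best limit revenue from repeated auctions is $1/2$ (Liu et al., 2019).

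The proof has three parts. We describe paths of play, give a condition under which a path is an equilibrium outcome, and then find a path that meets the condition and imitates the optimal auction.

**Plans.** A *state* $x$ lists the buyers already served and, for each eligible buyer $k$, a bound $x_k\in[0,\overline v_k]$ with $F_k(x_k)>0$. The associated belief is the prior conditional on $v_k\le x_k$. The initial state has $x_k=\overline v_k$. Write $x[i,y]$ for the state with $x_i$ replaced by $y$, and $x^{+i}$ for the state after $i$ is served. Let
$$m_k(y):=\mathbb E[\max\{v_k,0\}\mid v_k\le y],\qquad M(x):=\sum_{k\text{ eligible}}m_k(x_k).$$

A *plan* from $x$ is a tree. At each node it prescribes either a pass, or an eligible buyer $i$ and a cutoff $y$ between $0$ and his current bound, with $F_i(y)>0$. The buyer is meant to accept if and only if $v_i>y$. At a node with state $x'$, acceptance leads to $x'^{+i}$ and rejection to $x'[i,y]$. The plan continues after both responses, even if one has probability zero.

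For a plan $\sigma$ and any real $v$, let $Q_k^\sigma(v)$ be the discounted probability that type $v$ of buyer $k$ is served. Here all buyers follow the cutoffs, and the other buyers' values are drawn from the belief at $x$. Set $Q_k^\sigma=0$ if $k$ is not eligible, and let $U_k^\sigma(v):=\int_0^vQ_k^\sigma$. At a node prescribing $(i,y)$, with continuation $\sigma^-$ after rejection, the price is defined to be
$$p:=y-\delta U_i^{\sigma^-}(y)\in[0,y].\tag{1}$$
Let $V(\sigma)$ be the resulting revenue.

**Lemma 2.** *Suppose the seller follows a plan $\sigma$ at the prices (1). If the other buyers follow the cutoffs, then doing so is optimal for every type $v$ of buyer $k$ at every node, and gives him $U_k^\sigma(v)$ at the root.*

**Sustainable Plans.** Set
$$c:=a(1-\lambda),\qquad\rho:=\frac{2(1-\delta)}c,\qquad\kappa:=\frac{\lambda^5a^{3(n-1)}}{4n}.$$
The *floor* at $x$ is $\rho M(x)$. A plan is *sustainable* if, at every node, the continuation revenue is at least the floor at that node's state. Lemmas 3 and 4 and Proposition 1 hold for all $\delta$ above a threshold that depends only on $(n,\lambda,a)$ and is given in (A.1).

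The seller's reward is a *slow plan* $S(x,s)$, where $s\ge0$ is real. Buyers take turns in the order $1,\dots,n,1,\dots$, starting at date $0$. The seller passes at dates $t<s$. At a date $t\ge s$ that is buyer $k$'s turn, she approaches him with cutoff $x_k\delta^{t-s}$ if he is eligible, and passes otherwise.

**Lemma 3.**

*(a) At any node of $S(x,s)$ with date $t\ge s$ and state $x'$, the continuation revenue is at least $\kappa M(x')$.*

*(b) If $V(S(x,s))\ge\rho M(x)$, then $S(x,s)$ is sustainable.*

*(c) For each $x$ there is a sustainable slow plan $\Phi(x)$ with revenue exactly $\rho M(x)$. If $M(x)>0$, it makes offers only at dates $t$ with $\delta^t\le\rho/\kappa$.*

The plan $\Phi(x)$ holds the seller to the floor by delay. It cannot by itself punish an unexpected offer, because a buyer who faces a long delay will accept a high price. The next lemma, the core of the paper, supplies a continuation that is bad for the seller and good for the buyer she approached.

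**Lemma 4.** *Fix a state $x$, an eligible buyer $i$, and a price $p\ge0$ with $F_i(p)>0$. There are $y\in[0,x_i]$ with $F_i(y)>0$ and a sustainable plan $\sigma$ from $x[i,y]$ such that:*

*(a) $V(\sigma)=\rho M(x[i,y])$;*

*(b) $y-\delta U_i^\sigma(y)\le p$, with equality if $y<x_i$;*

*(c) if $y<x_i$, then $p+\delta\rho M(x^{+i})\le\rho\big(y+M(x)-m_i(x_i)\big)$.*

Part (b) says that exactly the remaining types up to $y$ reject $p$ when they expect $\sigma$. Part (c) says that what the seller gets from an acceptance is no more than what it removes from her floor. The proof chooses the cutoff and the punishment together, by a fixed point in two dimensions.

**Proposition 1.** *Every sustainable plan from the initial state is the outcome of a pure-strategy equilibrium.*

**Imitating an Auction.** A *schedule* is a finite list of pairs $(i,y)$ with $0<y<\overline v_i$, in which each buyer's cutoffs strictly decrease. It defines an allocation rule: go down the list, skip ineligible buyers, and serve $i$ at entry $(i,y)$ if $v_i>y$.

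**Lemma 5.** *For every admissible $Q$ there is a sequence of finite mixtures of schedules whose reduced forms converge to $Q$ at all but countably many values.*

Given a schedule, let $\sigma_\delta$ be the plan that runs it at one offer per period, skipping ineligible buyers without delay. When no entry for an eligible buyer remains, the plan switches to $\Phi$ of the current state.

**Lemma 6.** *For any schedule, $\sigma_\delta$ is sustainable for all $\delta$ close to $1$. Its reduced form converges uniformly to that of the schedule as $\delta\to1$.*

Since revenue is linear in the reduced form, Lemma 5 gives a single schedule that is nearly optimal. Lemma 6 and Proposition 1 turn it into an equilibrium. Initial delay produces the lower revenues in Theorem 1.

## 5. The Range of Equilibria and Its Limits

### 5.1. Other Auctions

The construction is not specific to revenue maximization.

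**Theorem 2.** *Allow a public lottery before period $0$. Every equilibrium has an admissible reduced form. Conversely, fix an admissible $Q$ and $\eta>0$. For all $\delta$ close to $1$, some equilibrium has a reduced form $Q'$ with $\mathbb E|Q_i'(v_i)-Q_i(v_i)|<\eta$ for all $i$. In it, every type's payoff is within $\eta$ of $U_i(v)$, and revenue is within $\eta$ of $R(Q)$.*

Thus, at the interim level, the lack of commitment imposes no further restriction in the limit.

### 5.2. The Worst Equilibrium

**Proposition 2.** *For $\delta$ close to $1$, the infimum of equilibrium revenues lies between $(1-\delta)\max_i\max_{p\ge0}p(1-F_i(p))$ and $2n(1-\delta)/c$.*

Our punishment is therefore as severe as possible up to a constant factor. With one uniform buyer, the linear stationary equilibrium yields revenue of order $\sqrt{1-\delta}$ (Sobel and Takahashi, 1983). So even in that case the Coasian equilibrium is not the seller's worst.

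### 5.3. Does a Gap Matter?

For the rest of this section, there is one object and there are $n\ge2$ buyers. Their values have a common distribution $F$ with a continuous, positive density on $[w,1]$. We continue to write $R^*$ for the optimal auction revenue.

**Proposition 3.** *Suppose $w>0$. If $p(1-F(p))\le w$ for all $p$, there are equilibria whose revenues converge to $R^*$ as $\delta\to1$. Otherwise, equilibrium revenue is bounded away from $R^*$, uniformly over $\delta\ge1/2$.*

With a gap, the seller can always sell at $w$, so she cannot withhold the object for long. The condition says that an optimal auction has no need to withhold it. Theorem 1 and Proposition 3 together settle this symmetric case for all $w\ge0$: the optimal revenue is attainable if and only if $w=0$ or $w$ is a monopoly price.

### 5.4. Would Access to an Auction Help?

**Proposition 4.** *Suppose $w=0$, and that in any period the seller may instead sell by a second-price auction with no reserve. Revenue is bounded away from $R^*$, uniformly over $\delta\ge1/2$ and over equilibria in which buyers bid their values in that auction.*

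This is the payoff-floor logic of Liu et al. (2019), applied to a seller who has both instruments. An auction guarantees her substantial revenue from low types, so she cannot be made to exclude them. Adding the option to hold one therefore lowers her best limit revenue.

## 6. Related Literature

**Auctions with Limited Commitment:** McAfee and Vincent (1997) study repeated auctions with reserve prices and find Coasian dynamics; see also Liu, Mierendorff and Shi (2025). Skreta (2015) allows general mechanisms over a finite horizon. The closest paper is Liu et al. (2019), who characterize limit revenues from repeated auctions with no gap. Our results show that the failure of the commitment revenue there is due to the selling format, and not to the number of buyers alone. They also qualify the case for auctions over negotiation made by Bulow and Klemperer (1996), whose negotiating seller has commitment power.

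**Bargaining with One Buyer:** Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986) prove the Coase conjecture with a gap, and for stationary equilibria without one. For $n=1$, our Theorems 1 and 2 are versions of the results of Ausubel and Deneckere (1989a,b). Supporting high revenue by threatening low revenue is their idea. Their threat requires a stationary equilibrium and a uniform Coase conjecture, and ours requires neither.

Our punishment has the stick-and-carrot form of Abreu (1986). Sobel (1991) obtains arbitrarily low profits for a durable-good seller who faces a stream of new consumers. Here no one enters, so the reward must come from the buyers who have refused. An early low offer followed by higher demands also appears in Ali, Kartik and Kleiner (2023). There it removes low types who have single-peaked preferences; here it removes high types and serves as a punishment.

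**Bargaining with Several Buyers:** Fudenberg, Levine and Tirole (1987) let the seller abandon a privately informed buyer for a new one, without recall. De Fraja and Muthoo (2000) study switching and recall with two privately informed buyers and a switching cost. Abreu and Manea (2024) analyze sequential bilateral bargaining over several units when values are commonly known. Chawla, Hartline, Malec and Sivan (2010) approximate optimal revenue under matroid constraints with one committed offer per buyer. Lemma 5 is a finite application of Myerson's ironing and the greedy algorithm, and we claim no novelty for it; Kleiner, Moldovanu and Strack (2021) study the underlying extreme points.

## 7. Conclusion

A seller who can make only one offer at a time can earn the optimal auction revenue without commitment. Because each of her offers can be undercut by her own next offer to the same buyer, she can be held to almost nothing. That threat makes exclusion credible.

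Our equilibria use public offers and history-dependent play. We do not determine what is attainable with private offers or stationary strategies. Nor do we compute the best revenue in the gap case when it falls short of $R^*$.

## Appendix A. Proofs for General Analysis

### A.1. Preliminaries

Choose an integer $\ell$ with $2^{-\ell}\le c/2$, and let $\varepsilon:=\lambda^\ell$. From Lemma 3 onward in this appendix, we take $\delta$ large enough that
$$\delta^n\ge\lambda\qquad\text{and}\qquad\rho\le\min\{\varepsilon/4,\ \lambda a^\ell\kappa\}.\tag{A.1}$$

We record some consequences of Assumption 1, omitting the buyer's index. The function $m$ is continuous and nondecreasing, and $m(y)>0$ for $y>0$. Also,
$$F(\lambda y)=F(0)+G(\lambda y)\ge aF(y).\tag{A.2}$$
Splitting the integral at $\lambda y$ gives
$$F(y)m(y)=\int_0^yv\,dG(v)\le yG(y)-(1-\lambda)yG(\lambda y)\le(1-c)\,yG(y).\tag{A.3}$$
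If $0<z\le\varepsilon y$, then $G(z)\le(c/2)G(y)$, so $F(y)-F(z)\ge(1-c/2)G(y)$. Since $1-c\le(1-c/2)^2$, inequality (A.3) yields
$$m(y)\le\Big(1-\frac c2\Big)\,y\,\Big(1-\frac{F(z)}{F(y)}\Big)\qquad\text{for }0<z\le\varepsilon y.\tag{A.4}$$

**Proof of Lemma 1.** Define a direct mechanism as follows. Simulate the strategies at the reported values. Draw an independent date $T$ with $\Pr(T\ge t)=\delta^t$. Serve the buyers who bought by date $T$, at the prices they paid. The set served is feasible, and all expected payoffs equal those in the game.

A buyer in the game can imitate any other type, or reject every offer. The mechanism is therefore incentive compatible and individually rational. This step uses neither the no-gap assumption nor the form of the seller's offers.

Incentive compatibility makes $Q_i$ nondecreasing. Because prices are nonnegative, negative types do not buy and type $0$ gets zero. The envelope formula gives the payoffs $U_i$, and hence the revenue $R(Q)$. ∎

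**Proof of Lemma 2.** Each $Q_k^\sigma$ takes values in $[0,1]$ and vanishes on $(-\infty,0]$.

Suppose the root prescribes $(k,y)$. Then $Q_k^\sigma(v)=\delta Q_k^{\sigma^-}(v)$ for $v\le y$, and $Q_k^\sigma(v)=1$ for $v>y$. Integrating and using (1), we get $U_k^\sigma(v)=\delta U_k^{\sigma^-}(v)$ for $v\le y$, and $U_k^\sigma(v)=v-p$ for $v>y$. The function $v-\delta U_k^{\sigma^-}(v)$ is strictly increasing and equals $p$ at $y$. Hence
$$U_k^\sigma(v)=\max\{v-p,\ \delta U_k^{\sigma^-}(v)\},$$
and the cutoff rule attains the maximum.

If the root prescribes anything else, $Q_k^\sigma$ is $\delta$ times the expectation of its values at the successor nodes, with weights that do not depend on $v$. The same is then true of $U_k^\sigma$.

These identities hold at every node. For fixed $v$, the numbers $U_k(v)$ are thus a bounded solution of the Bellman equation for the buyer's discounted stopping problem. They are therefore its values, and the cutoff rule is optimal. ∎

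### A.2. Slow Plans

We first note three properties of $S(x,s)$.

*Prices.* Suppose buyer $i$ is approached with cutoff $y>0$. A type $v\le y$ buys $u$ periods later only if $v>y\delta^u$. His discounted probability of buying is therefore at most $v/y$. Integrating over $[0,y]$ and using (1), the price is at least $y/2$. The same argument gives
$$U_i^{S(x,0)}(x_i)\le x_i/2.\tag{A.5}$$

*Delay.* Prices are at most $1$, so $V(S(x,s))\le n\delta^s$.

*Continuity.* For a fixed set of served buyers, $V(S(x,s))$ and $U_i^{S(x,s)}(x_i)$ are continuous in the bounds $(x_k)$ and in $s$. To see this, note that for types below their bounds a pass is equivalent to an offer with cutoff $x_k$. So we may use the continuous cutoffs $x_k\delta^{\max\{t-s,0\}}$ at all dates. Take a convergent sequence of parameters, and a value profile that avoids the countably many limiting cutoffs. Play up to any fixed date is eventually constant along the sequence, so the discounted allocations converge. Bounded convergence gives the claim for $U_i$, and then for $V=\sum_k\mathbb E[v_kQ_k(v_k)-U_k(v_k)]$.

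**Proof of Lemma 3.** *Part (a).* We may assume $M(x')>0$. Every buyer $k$ who is eligible at date $t$ was eligible earlier. Either he was approached in the last $n$ periods, or he has not yet been approached and $t-s<n$. By (A.1),
$$\lambda x_k'\le x_k\delta^{t-s}\le x_k'.$$

Let $j$ be an eligible buyer with the largest $m_j(x_j')$. Let $u$ be the least nonnegative integer such that $t+u$ is $j$'s turn and $\delta^u\le\lambda$. Then $\delta^u\ge\lambda\delta^n\ge\lambda^2$. So each buyer $k$'s cutoffs from date $t$ through date $t+u$ are at least $\lambda^3x_k'$, while $j$'s cutoff at date $t+u$ is at most $\lambda x_j'$.

Consider the event that $v_j>\lambda x_j'$ and that $v_k\le\lambda^3x_k'$ for every other eligible $k$. On this event no other buyer accepts by date $t+u$. Buyer $j$ accepts by that date and pays at least $\lambda^3x_j'/2$. By Assumption 1 and (A.2), the event has conditional probability at least $a^{3(n-1)}G_j(x_j')/(2F_j(x_j'))$. Continuation revenue is therefore at least
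$$\frac{\lambda^5a^{3(n-1)}}4\cdot\frac{x_j'G_j(x_j')}{F_j(x_j')}\ \ge\ n\kappa\,m_j(x_j')\ \ge\ \kappa M(x').$$

*Part (b).* At dates $t<s$, the state is $x$ and the continuation revenue is $\delta^{-t}V(S(x,s))\ge\rho M(x)$. At later dates, use part (a) and $\rho\le\kappa$.

*Part (c).* If $M(x)=0$, all cutoffs and prices are zero, and we take $s=0$. Otherwise, $V(S(x,s))$ is continuous in $s$, is at least $\kappa M(x)$ at $s=0$, and tends to zero. Let $\Phi(x):=S(x,s)$ for the least $s$ at which it equals $\rho M(x)$. This plan is sustainable by part (b). It makes no offer before date $\lceil s\rceil$, and part (a) gives $\delta^{\lceil s\rceil}\kappa M(x)\le\rho M(x)$. ∎

### A.3. The Punishment

**Proof of Lemma 4.** Omit the index $i$ from $F_i$ and $m_i$. Define
$$K:=M(x)-m(x_i),\qquad C:=\delta\rho M(x^{+i}),\qquad\pi(y):=\rho(m(y)+K).$$
Then $\pi(y)$ is the floor at $x[i,y]$. Serving $i$ makes no new buyer eligible, so $C\le\rho K$. Let $y_0:=\min\{p,x_i\}$.

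If $y_0=0$, then $F(0)>0$. Take $y=0$ and $\sigma=\Phi(x[i,0])$. Part (a) holds by Lemma 3, and $y-\delta U_i^\sigma(y)=0\le p$. If $y<x_i$, then $p=0$, which gives (b) and (c). From now on, assume $y_0>0$.

*Step 1: A family of plans.* Take $y\in[y_0,x_i]$, $z\in(0,\varepsilon y]$ and $s\ge0$. Consider the following plan $\sigma$ from $x[i,y]$. The seller approaches $i$ with cutoff $z$. Acceptance is followed by $\Phi(x^{+i})$, and rejection by $S(x[i,z],s)$.

Let $r\in[0,z]$ be the first price. Let $W:=V(S(x[i,z],s))$ and $\phi:=F(z)/F(y)\in(0,1)$. The plan's revenue is
$$V=(1-\phi)(r+C)+\phi\,\delta W.\tag{A.6}$$
Type $y$ accepts the first offer, so $U_i^\sigma(y)=y-r$. The price that makes him indifferent one period earlier is
$$A:=y-\delta U_i^\sigma(y)=(1-\delta)y+\delta r\le y.$$
By Section A.2, $V$ and $A$ are continuous in $(y,z,s)$.

Let $z_0:=\min\{\varepsilon y_0,\ \rho m(y_0)/2\}>0$, and define $\bar s>0$ by $n\delta^{\bar s}=\rho m(y_0)/4$. We restrict attention to
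$$z=z_0+\max\{\theta,0\}(\varepsilon y-z_0),\qquad s=\max\{-\theta,0\}\,\bar s,\qquad\theta\in[-1,1].$$
Then $V$ and $A$ are continuous functions of $(y,\theta)$ on $[y_0,x_i]\times[-1,1]$.

*Step 2: The two ends of the family.* If $\theta\le0$, then $z=z_0$, and so
$$r+C\le\rho m(y_0)/2+\rho K<\pi(y).\tag{A.7}$$
At $\theta=-1$ we also have $W\le\rho m(y_0)/4$. Hence $V\le r+C+W<\pi(y)$.

At $\theta=1$ we have $z=\varepsilon y$ and $s=0$. Then $r\ge\varepsilon y/2$ by (1) and (A.5). Also $(1-\phi)y\ge m(y)$ by (A.4), $\phi\ge a^\ell$ by (A.2), and $W\ge\kappa K$ by Lemma 3(a). Using (A.6), $\delta\ge\lambda$ and (A.1),
$$V\ge\frac\varepsilon2m(y)+\lambda a^\ell\kappa K>\pi(y).$$

*Step 3: A fixed point.* Map $(y,\theta)$ to the point of the rectangle $[y_0,x_i]\times[-1,1]$ nearest to
$$\big(y+p-A,\ \ \theta+\pi(y)-V\big).$$
This map is continuous, so Brouwer's theorem gives a fixed point. Fix one, and let $\sigma$ be its plan.

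If $V>\pi(y)$, then $\theta=-1$. If $V<\pi(y)$, then $\theta=1$. Both contradict Step 2. So $V=\pi(y)$, which is (a).

If $A>p$, then $y=y_0$, contradicting $A\le y_0\le p$. If $A<p$, then $y=x_i$. This proves (b).

*Step 4: Sustainability.* We claim that
$$\delta W\ge\pi(z).\tag{A.8}$$
If $\theta\le0$, then (A.6), (A.7) and $V=\pi(y)$ give $\delta W>\pi(y)\ge\pi(z)$. If $\theta\ge0$, then $s=0$, and Lemma 3(a) gives $\delta W\ge\lambda\kappa M(x[i,z])\ge\pi(z)$.

By (A.8) and Lemma 3(b), the continuation after rejection is sustainable. So is the continuation after acceptance, and the root meets its floor by (a). Thus $\sigma$ is sustainable.

*Step 5: The price bound.* By (A.8), $\delta W\ge\rho K$. Substituting this and $V=\pi(y)$ in (A.6),
$$(1-\phi)(r+C)\le\rho m(y)+(1-\phi)\rho K.$$
By (A.4), it follows that $r+C\le\rho(1-c/2)y+\rho K$. Since $1-\delta=\rho c/2$,
$$A+C\le(1-\delta)y+r+C\le\rho(y+K).$$
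When $y<x_i$ we have $p=A$, which proves (c). ∎

**Proof of Proposition 1.** We attach to every history a state and a sustainable plan from that state, starting with the given plan. Beliefs about eligible buyers are those of the state. Beliefs about other buyers do not affect play.

The seller's strategy is to do what the current plan prescribes. When she does, the approached buyer uses the prescribed cutoff, and play moves to the corresponding node. Her deviations at a state $x$ are treated as follows.

1. If she passes, the next plan is $\Phi(x)$.
2. If she offers $p$ to $i$ and $F_i(p)>0$, take $(y,\sigma)$ from Lemma 4. Buyer $i$ accepts if and only if $v_i-p>\delta U_i^\sigma(v_i)$. Acceptance leads to $\Phi(x^{+i})$. Rejection leads to state $x[i,y]$ and plan $\sigma$.
3. If she offers $p$ to $i$ and $F_i(p)=0$, then $p=\underline v_i=0$. All types accept, and $\Phi(x^{+i})$ follows. After a rejection, the state remains $x$ and $\Phi(x)$ follows.

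In case 2 we select the lexicographically least fixed point in Step 3. The set of fixed points is compact and has a closed graph in the parameters, so the strategies are measurable.

*Beliefs.* In case 2, the function $v-\delta U_i^\sigma(v)$ is strictly increasing. By Lemma 4(b), the types in $[\underline v_i,x_i]$ that reject are exactly those up to $y$. The new state therefore follows Bayes' rule. The same is immediate along plans and in case 1. In case 3, rejection has probability zero.

*Buyers.* Lemma 2 gives optimality along every plan for all types, including those outside the support of the current belief. In case 2, the buyer compares $v_i-p$ with his true continuation value. In case 3, accepting gives $v_i\ge0$ and rejecting gives at most $\delta v_i$.

*Seller.* No price above $1$ is accepted, so revenue is bounded and it suffices to check one-period deviations. Following the plan yields at least $\rho M(x)$. A deviation in case 1 yields $\delta\rho M(x)$, and one in case 3 yields $\delta\rho M(x^{+i})$. Neither exceeds $\rho M(x)$.

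In case 2, let $\psi:=F_i(y)/F_i(x_i)$, and let $K$ and $C$ be as in the proof of Lemma 4. By parts (a) and (c) of that lemma, the deviation yields
$$(1-\psi)(p+C)+\psi\,\delta\rho\big(m_i(y)+K\big)\le\rho\big[(1-\psi)y+\psi m_i(y)+K\big]\le\rho M(x).$$
The last step uses $m_i(x_i)\ge(1-\psi)y+\psi m_i(y)$, which holds because the types who accept have values above $y$. ∎

### A.4. Imitating an Auction

**Proof of Lemma 5.** Fix $L\ge2$, and split $(0,\overline v_i]$ into $L$ equal intervals, each open on the left. Call the upper $L-1$ intervals *cells*, and let $D_i$ be their union. Define $Q_i^L$ to be zero outside $D_i$, and equal on each cell to the conditional mean of $Q_i$ there.

Each $Q_i^L$ is nondecreasing. Moreover, $Q^L$ is a reduced form: redraw each value within its cell, apply a rule that generates $Q$, and drop the buyers outside $D_i$. As $L\to\infty$, $Q_i^L(v)\to Q_i(v)$ at every continuity point $v\ne0$.

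It remains to show that $Q^L$ is a mixture of the finitely many schedules whose cutoffs are lower endpoints of cells. Take any functions $g_i$ that are constant on cells and zero outside $D_i$. By the separating hyperplane theorem, it suffices to find one such schedule whose reduced form $Q'$ satisfies
$$\sum_i\mathbb E[g_iQ_i']\ge\sum_i\mathbb E[g_iQ_i^L].$$

Let $\bar g_i$ be the least-squares projection of $g_i$, under $F_i$, onto the cone of functions that are constant on cells, nondecreasing on $D_i$, and zero outside $D_i$. Then $\mathbb E[(g_i-\bar g_i)h]\le0$ for every $h$ in the cone. Equality holds if, on $D_i$, $h$ is a function of $\bar g_i$, because $\bar g_i\pm\beta h$ then lies in the cone for small $\beta>0$.

List the pairs $(i,\gamma)$, where $\gamma$ is a positive value of $\bar g_i$, in decreasing order of $\gamma$, breaking ties by $i$. Replace each pair by $(i,\inf\{v:\bar g_i(v)\ge\gamma\})$. The result is a schedule. It considers the buyers with positive weight $\bar g_i(v_i)$ in decreasing order of weight, and serves each one who is still eligible.

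This is the greedy algorithm, which finds a maximum-weight feasible set in any matroid (Edmonds, 1971). Also, on $D_i$ the function $Q_i'$ depends on $v_i$ only through $\bar g_i(v_i)$. Therefore
$$\sum_i\mathbb E[g_iQ_i']=\sum_i\mathbb E[\bar g_iQ_i']\ge\sum_i\mathbb E[\bar g_iQ_i^L]\ge\sum_i\mathbb E[g_iQ_i^L].\qquad∎$$

**Proof of Lemma 6.** Let the schedule have $L$ entries. A buyer whom it serves is served by $\sigma_\delta$ within $L$ periods. All bounds are positive when the schedule ends, so by Lemma 3(c) any later sale is discounted by a factor of at most $\rho/\kappa$. The two reduced forms thus differ by at most $\max\{1-\delta^L,\rho/\kappa\}$, which tends to zero.

Nodes in the $\Phi$ phase meet their floors. There are finitely many other nodes, and their states do not depend on $\delta$. Take one that prescribes $(i,y)$, and let $\underline y>0$ be $i$'s lowest cutoff in the schedule. Types below $\underline y$ can buy only in the $\Phi$ phase. By (1), the price is at least
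$$y-(y-\underline y)-\underline y\,\rho/\kappa=\underline y\,(1-\rho/\kappa).$$
The offer is accepted with a positive probability that does not depend on $\delta$. Continuation revenue at this node is therefore bounded away from zero as $\delta\to1$, whereas the floor is at most $n\rho\to0$. ∎

**Proof of Theorem 1.** The functional $R$ is linear, and it is continuous under bounded convergence off a countable set. By Lemma 5, some schedule has revenue above $R^*-\eta/4$. By Lemmas 2 and 6, for large $\delta$ its plan $\sigma_\delta$ is sustainable and has revenue $V>R^*-\eta/2$.

Precede this plan by $T$ passes. The new plan has revenue $\delta^TV$, and it is sustainable whenever $\delta^TV$ is at least the initial floor. That floor is at most $n\rho$, and consecutive values of $\delta^TV$ differ by at most $n(1-\delta)$. So for large $\delta$, the revenues of these sustainable plans come within $\eta$ of every point of $[0,R^*]$. Proposition 1 completes the proof. ∎

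## Appendix B. Proofs for Section 5

**Proof of Theorem 2.** The first claim is Lemma 1, whose proof is unaffected by the lottery.

For the second, take a mixture of schedules far along the sequence in Lemma 5. By bounded convergence, its reduced form is close to $Q$ in $L^1$, under both $F_i$ and Lebesgue measure. Its buyer payoffs are then uniformly close to $U_i$, and its revenue is close to $R(Q)$. Let the public lottery select a schedule with the mixture's probabilities. Follow it with the equilibrium given by Lemma 6 and Proposition 1. There are finitely many schedules in the mixture, so one threshold on $\delta$ serves for all of them. ∎

**Proof of Proposition 2.** The upper bound is Proposition 1 applied to $\Phi$ at the initial state. For the lower bound, let the seller open by offering $(1-\delta)p$ to buyer $i$. Every type $v>p$ accepts, because $v-(1-\delta)p>\delta v$ and rejection yields at most $\delta v$. ∎

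The remaining proofs use the following facts from Myerson (1981). Let $J(v)$ be the derivative, at $q=F(v)$, of the greatest convex function below $q\mapsto w-(1-q)F^{-1}(q)$. This *ironed virtual value* is continuous and nondecreasing, and
$$R^*=\mathbb E\big[\max\{0,J(v_1),\dots,J(v_n)\}\big].$$
An incentive compatible and individually rational mechanism with allocation probabilities $q_i$ earns at most $\mathbb E[\sum_iJ(v_i)q_i(v)]$. Equality holds if type $w$ gets zero and each $Q_i$ is almost everywhere constant on each interval where $J$ is constant. From the definition, $J(w)<0$ if and only if $p(1-F(p))>w$ for some $p$.

**Lemma 7.** *Suppose $J(w)<0$. Let $Z$ be a nonnegative, continuous function of the values that is positive when all values exceed $w$. Let $\tau$ be the date of sale. There is $\beta>0$ such that, for all $\delta\ge1/2$, the following holds in both games of Sections 5.3 and 5.4. If the seller's continuation revenue at every on-path history before the sale is at least the conditional expectation of $Z$, then her equilibrium revenue is at most $R^*-\beta$.*

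**Proof.** Payments are at most $1$. So for each $t$,
$$\mathbb E\big[Z\,\mathbf 1\{\tau\ge t\}\big]\le\mathbb E\big[\delta^{\tau-t}\,\mathbf 1\{t\le\tau<\infty\}\big].$$
Summing over $t$ gives $(1-\delta)\,\mathbb E[Z(\tau+1)]\le1$.

Choose a nondegenerate closed interval in $(w,1]$ on which $J\le-\gamma<0$. Let $H$ be the event that all values lie in it, and let $\zeta>0$ be the minimum of $Z$ on $H$. Then $\mathbb E[\tau\mid H]\le b/(1-\delta)$, where $b:=1/(\zeta\Pr(H))$. Since $\delta^{1/(1-\delta)}\ge1/4$ for $\delta\ge1/2$, Jensen's inequality gives $\mathbb E[\delta^\tau\mid H]\ge4^{-b}$.

The direct mechanism in the proof of Lemma 1 thus allocates the object with conditional probability at least $4^{-b}$ on $H$. Its revenue is at most $R^*-\gamma\Pr(H)4^{-b}$. ∎

**Proof of Proposition 3.** *Suppose first that $p(1-F(p))>w$ for some $p$.* Fix an equilibrium. Let $p_0$ be the largest number in $[0,w]$ such that, at every history, the seller assigns probability zero to prices below $p_0$.

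Every type accepts any price below $p_1:=(1-\delta)w+\delta p_0$, because rejection yields at most $\delta(v-p_0)$. Any such price is strictly worse for the seller than a slightly higher one. Hence $p_0\ge p_1$, which forces $p_0=p_1=w$. Her continuation revenue is therefore at least $w$ at every history before the sale. Lemma 7 with $Z=w$ gives the claim.

*Now suppose $p(1-F(p))\le w$ for all $p$,* so that $J\ge0$. Define a punishment phase as follows. The seller offers $w$ to the buyer she most recently approached, or to buyer 1 if there is none. A buyer who is offered any price $p$ accepts if and only if $v-p\ge\delta(v-w)$. This is optimal, since he expects the offer $w$ next. Beliefs follow Bayes' rule, and are unchanged after a rejection of probability zero.

The seller earns $w$ in this phase. A price below $w$ earns less, and so does a pass or a price that all remaining types reject. Any other price has the form $(1-\delta)y+\delta w$ with $w\le y<x_i$, and earns
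$$\delta w+(1-\delta)\,y\Big(1-\frac{F(y)}{F(x_i)}\Big)\le\delta w+(1-\delta)\,y(1-F(y))\le w.$$
So the phase is a continuation equilibrium at every state. Entering it upon a deviation holds the seller to at most $w$.

Fix $\eta>0$. Choose $1=y_0>y_1>\dots>y_L=w$ such that $J$ varies by at most $\eta$ on each $[y_l,y_{l-1}]$, and each $y_l$ with $l\ge1$ is the least point of a level set of $J$. Use the list
$$(1,y_1),\dots,(n,y_1),\ \dots,\ (1,y_{L-1}),\dots,(n,y_{L-1}),\ (1,w).$$
The last offer has price $w$ and is accepted by all types. The other prices are given by (1), with utilities integrated from $w$. The punishment phase starts with any deviation by the seller, or after a rejection of the last offer. The proof of Lemma 2 shows that the buyers' cutoffs are optimal.

As $\delta\to1$, the object is sold for sure and without delay cost to a buyer in the highest occupied interval. By the facts above, the limit revenue is at least $R^*-\eta$.

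Finally, consider any offer before the last. If it is rejected, the next offer goes to a different buyer, who accepts with positive probability. By (1), the limit of the current price therefore strictly exceeds $w$, and it is accepted with positive probability. All later prices are at least $w$ and a sale is certain. So for $\delta$ close to $1$, continuation revenue exceeds $w$ at each of these finitely many nodes, and it equals $w$ at the last. The seller has no profitable deviation. Since $\eta$ was arbitrary, the claim follows. ∎

**Proof of Proposition 4.** Since $w=0$, we have $J(w)<0$. At every history before the sale, the auction guarantees the seller the conditional expectation of the second-highest value. Apply Lemma 7 with $Z$ equal to that value. ∎
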